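# Phase singularities of higher-order waves on finite background

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1 Background and motivation

Extreme waves can be generated in a basin by exploiting the Benjamin–Feir instability of the spatial nonlinear Schrödinger (NLS) equation
$$\partial_\xi A+i\beta\partial_\tau^2A+i\gamma|A|^2A=0,\qquad \beta,\gamma>0.$$
The standard model is the Soliton on Finite Background, SFB$_1$, also called the Akhmediev breather. The in-phase nonlinear superposition of the first $N$ unstable sidebands is denoted by SFB$_N$ (Akhmediev et al., 1985; Akhmediev and Ankiewicz, 1997). Its peak height is known for every $N$ (Chin et al., 2016).

Besides its height, such a wave is recognized by its phase singularities. These are the points where the amplitude vanishes and wave crests merge or split (Nye and Berry, 1974). Karjanto (2006) counted them at the extreme position for $N=1,2$; see also Karjanto and van Groesen (2007). In terms of the normalized modulation frequency $\tilde\nu$, SFB$_1$ has one pair per period for $\tilde\nu<\sqrt{3/2}$, and SFB$_2$ has two pairs for $\tilde\nu<\frac16\sqrt{8\sqrt{10}-10}$. Both counts come from solving an explicit equation of low degree, which is not possible for general $N$.

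The rational limit $\tilde\nu\to0$ has received more attention. Its zeros and phase patterns were studied by Ankiewicz et al. (2010) and Kedziora et al. (2013). Bilman et al. (2020) observe $2N$ zeros in plots, and Xu et al. (2019) measured the phase jumps for $N=1,2$. We are not aware of a count for the periodic waves with $N\ge3$.

We give this count for all orders, uniformly in $N$, on a frequency range that is asymptotically the whole range in which SFB$_N$ exists.

### 1.2 Main result

Write $A=r_0e^{-i\gamma r_0^2\xi}u$, and rename $r_0\sqrt{\gamma/2\beta}\,\tau$ as $\tau$ and $-\gamma r_0^2\xi$ as $\xi$. Then
$$iu_\xi+\tfrac12u_{\tau\tau}+(|u|^2-1)u=0.\tag{1}$$
Put $M=\sqrt2/\tilde\nu$. The modulation period is $T=\pi M$, and the $j$th sideband is unstable when $j<M$. Thus SFB$_N$, written $u_N$, exists for $N<M$. Its extreme position is $\xi=0$. The strength of an isolated zero is the winding number of $u_N$ around it.

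**Theorem.** *There is an absolute constant $M_0$ with the following property. Let $N\ge1$, and suppose that either*

*(i) $M\ge14N$, or*

*(ii) $M\ge M_0$ and $N\le M-M^{6/7}$.*

*Then the extreme signal $u_N(\tau,0)$ has exactly $2N$ zeros in each period, and they are simple. The $N$ zeros in $(0,T/2)$ strictly interlace with the $N-1$ zeros of $u_{N-1}(\tau,0)$ there. Each zero is a wavefront dislocation, $N$ of them of strength $+1$ and $N$ of strength $-1$.*

Case (i) contains the explicit range $N\tilde\nu\le1/10$. Case (ii) allows $N/M\to1$. We also show that, for every $N$, the conclusion is false when $M$ is close enough to $N$.

### 1.3 Outline

Section 2 constructs SFB$_N$ and a polynomial $W$ whose degree drops at the zeros of the signal. Section 3 excludes zeros near $\tau=T/2$. Sections 4 and 5 bound the number of roots of $W$ from below. Section 6 combines these facts to show that $u_0,\dots,u_N$ is a Sturm sequence.

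Throughout, $C$ denotes absolute constants. In case (ii) we put $\varepsilon=M^{-1/7}$, so that $N\le(1-\varepsilon)M$, and we enlarge $M_0$ whenever necessary.

## 2. Specifications and properties of SFB$_N$

### 2.1 The construction

Equation (1) is the compatibility condition of
$$\varphi_\tau=\begin{pmatrix}k&u\\-\bar u&-k\end{pmatrix}\varphi,\qquad
\varphi_\xi=i\begin{pmatrix}k^2+\frac12(|u|^2-1)&ku+\frac12u_\tau\\-k\bar u+\frac12\bar u_\tau&-k^2-\frac12(|u|^2-1)\end{pmatrix}\varphi.\tag{2}$$
Let $\eta_j=\sqrt{1-j^2/M^2}$ and $u_0=1$. Given $u_{n-1}$, let $\varphi^{(n)}$ solve (2) at $k=\eta_n$ with $\varphi^{(n)}(0,0)=(1,1)^T$, and let $P_n$ be the orthogonal projection onto it. Define
$$u_n=u_{n-1}+4\eta_n(P_n)_{12},\qquad D_n(k)=(k+\eta_n)I-2\eta_nP_n.$$
By the Darboux transformation (Matveev and Salle, 1991), $u_n$ solves (1), and $D_n$ maps solutions of (2) for $u_{n-1}$ to solutions for $u_n$.

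At the origin $D_j$ multiplies $(1,1)^T$ by $k-\eta_j$ and $(1,-1)^T$ by $k+\eta_j$. Hence $\varphi^{(n)}$ is a multiple of $D_{n-1}\cdots D_1$ applied to the plane-wave solution
$$\cos\zeta\,(1,1)^T+\frac{M(1+\eta_n)}{n}\sin\zeta\,(1,-1)^T,\qquad \zeta=\frac nM(\tau+i\eta_n\xi).\tag{3}$$
It follows that $u_n$ is real-analytic, even and $T$-periodic in $\tau$, and that $u_n(\tau,-\xi)=\overline{u_n(\tau,\xi)}$.

The identity $|u_n|^2-|u_{n-1}|^2=\partial_\tau^2\ln|\varphi^{(n)}|^2$ shows that $|u_n|^2$ has mean one over a period. As $\xi\to\pm\infty$, one exponential dominates in (3), so $u_n$ tends uniformly to a constant of modulus one.

### 2.2 The extreme signal

Until Section 6.3 we take $\xi=0$, so that $u_n$ is real. For real $k$, write a real solution of the first equation in (2) as a multiple of $(\cos\frac\theta2+\sin\frac\theta2,\ \cos\frac\theta2-\sin\frac\theta2)^T$. Then
$$\theta'=2u+2k\cos\theta,\qquad \cos\theta=2\varphi_1\varphi_2/|\varphi|^2.\tag{4}$$
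The angle $\theta_n$ of $\varphi^{(n)}$ therefore satisfies
$$u_n-u_{n-1}=2\eta_n\cos\theta_n,\qquad \theta_n'=u_n+u_{n-1},\qquad\theta_n(0)=0.\tag{5}$$
In particular $u_n(0)=1+2\sum_{j=1}^n\eta_j>0$.

At $\tau=T/2$ the vector (3) is parallel to $(1,(-1)^n)^T$. By induction both vectors $(1,\pm1)^T$ are eigenvectors of every $D_j$ at that point, so
$$\cos\theta_n(T/2)=(-1)^n.\tag{6}$$

### 2.3 Bloch solutions and their Wronskian

Fix $1\le n\le N$ and $\tau>0$. Put $D=D_n\cdots D_1$, $\omega(k)=\det D=\prod_{j=1}^n(k^2-\eta_j^2)$, and
$$k=\tfrac12(z+z^{-1}),\qquad\rho=\tfrac1{2i}(z-z^{-1}).$$
The vectors
$$\psi_+=D(k)(z,-1)^Te^{i\rho\tau},\qquad\psi_-=D(k)(1,-z)^Te^{-i\rho\tau}$$
solve the first equation in (2) for $u_n$, and $\det(\psi_+,\psi_-)=(1-z^2)\omega$.

Let $\varphi(k)$ and $\chi(k)$ be the solutions for $u_n$ that equal $(1,1)^T$ and $(1,-1)^T$ at $\tau=0$. Then $\chi(k)=(\varphi_2(-k),-\varphi_1(-k))^T$. Comparing values at $\tau=0$ gives
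$$\psi_+-\psi_-=(z-1)\prod_{j=1}^n(k-\eta_j)\,\varphi,\qquad\psi_++\psi_-=(z+1)\prod_{j=1}^n(k+\eta_j)\,\chi.\tag{7}$$

For a real unit row vector $\ell$ define
$$p_\pm=\ell\psi_\pm,\qquad f_\ell=p_+/p_-,\qquad W_\ell=\tfrac12(p_+\partial_zp_--p_-\partial_zp_+).$$
We use four properties of these functions.

**The unit circle.** For $|z|=1$ we have $\psi_-=z\bar\psi_+$, so $|f_\ell|=1$. The points of the circle with $k=\pm\eta_j$, $0\le j\le n$, are called *nodes*. A node is *degenerate* if $p_+=p_-=0$ there. By (7), $f_\ell$ equals the sign of $k$ at every nondegenerate node.

**The imaginary axis.** For imaginary $z$, each $D_j$ is $|k+\eta_j|$ times a unitary matrix. Thus $\psi_+$ and $\psi_-$ are orthogonal and of equal length, and
$$|p_+|^2+|p_-|^2=|\psi_+|^2=|(1-z^2)\omega|,\qquad\big|\ln|f_\ell|\big|\le\ln\frac{|\psi_+|^2}{|p_+p_-|}.\tag{8}$$

**The Wronskian.** Since $p_-(z)=zp_+(1/z)$, the Laurent polynomial $W_\ell$ is invariant under $z\mapsto1/z$. It is therefore a real polynomial in $k$, of degree at most $2n+2$. It is not identically zero, because $f_\ell$ is a nonzero rational function times $e^{2i\rho\tau}$.

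A critical point of $f_\ell$, viewed as a map to the sphere, gives a root of $W_\ell$ of at least the same multiplicity if $z\ne\pm1$. A degenerate node gives a double root if $j\ge1$, and a root if $j=0$. The punctured disc $0<|z|<1$ corresponds conformally to $k\notin[-1,1]$.

**The drop in degree.** For $\ell=(0,1)$ we write simply $f$ and $W$. Let $w$ be the coefficient of $\ell_1\ell_2$ in $W_\ell$. Letting $z\to\infty$ gives $w=2\tau k^{2n+2}+\cdots$, and (2) gives $\partial_\tau W=-2kW-u_nw$. Comparing coefficients, we find $W=-\tau u_nk^{2n+1}+\cdots$, and
$$W=\tfrac12\tau u_n'(\tau)\,k^{2n}+\cdots\qquad\text{whenever }u_n(\tau)=0.\tag{9}$$

## 3. The signal between two extreme events

Put $Y=2N$ in case (i), and $Y=\varepsilon^2M/1000$ in case (ii).

**Proposition 3.1.** *For $0\le n\le N$ and $T/2-Y\le\tau\le T/2$ we have $(-1)^nu_n(\tau)>0$.*

**Proof.** Let $V_n(y)=(-1)^n\int_{T/2-y}^{T/2}u_n\,d\tau$. By (5) and (6),
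$$V_n'+V_{n-1}'=2\eta_n\cos(V_n-V_{n-1}),\qquad V_0=y,\qquad V_n(0)=0.$$
We must show that $V_n'>0$ on $[0,Y]$. We approximate $V_n$ by a polynomial in $n$, controlled in norms of shrinking radius as in the abstract Cauchy–Kovalevskaya theorem (Nirenberg, 1972).

*The approximation.* Choose $R_0<M$ with $R_1=R_0-3Y>N$, and let $K=\lfloor R_1\rfloor$. For $g=\sum g_lx^l$ put $\|g\|_R=\sum|g_l|R^l$, and let $T_Kg$ be its truncation at degree $K$. Define
$$Eg(x)=\tfrac12\big(g(x+\tfrac12)+g(x-\tfrac12)\big),\qquad\Delta g(x)=g(x+\tfrac12)-g(x-\tfrac12).$$
With $\eta(x)=\sqrt{1-x^2/M^2}$, let $P(x,y)$ be the even polynomial in $x$ of degree at most $K$ that solves
$$EP_y=T_K[\eta\cos\Theta],\qquad\Theta=\Delta P,\qquad P(x,0)=0.$$
This is a finite system of ordinary differential equations, and $\Theta_y=2\tanh(\partial_x/2)\,T_K[\eta\cos\Theta]$.

For $R_1\le R\le R_0$, the operator $\partial_x$ has norm at most one on these polynomials. Moreover $\|\eta\|_R\le2$ and
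$$\|\eta'\|_R\le b:=\frac{R_0}{M\sqrt{M^2-R_0^2}}.$$
As long as $\|\Theta\|_R\le1$, we obtain
$$\|\Theta_y\|_R\le2\tan\tfrac12\,\big(b\cosh1+2\sinh1\,\|\Theta_x\|_R\big)\le2b+3\|\Theta_x\|_R.$$
Since $\partial_R\|\Theta\|_R=\|\Theta_x\|_R$, the right derivative of $y\mapsto\|\Theta\|_{R_0-3y}$ is at most $2b$. If $\lambda:=2bY<1$, it follows that $P$ exists on $[0,Y]$ and that $\|\Theta\|_{R_1}\le\lambda$.

Because $\Theta_y$ is odd in $x$, we get $|\Theta_y(n)|\le(N/R_1)(2b+3\lambda)$. Bounding the truncated tail gives
$$|2EP_y(n)-2\eta_n\cos\Theta(n)|\le r:=7(N/R_1)^{K+1}.$$

*The error.* Let $d_n=V_n-P(n+\frac12,\cdot)$. Then $d_0=0$, and
$$|d_n'|\le|d_{n-1}'|+2|d_n|+2|d_{n-1}|+r.$$
For $\Lambda>2$, the numbers $e_n=\sup_{[0,Y]}e^{-\Lambda y}|d_n'|$ satisfy $(\Lambda-2)e_n\le(\Lambda+2)e_{n-1}+\Lambda r$. Hence $e_n\le\frac14\Lambda r(q^n-1)$, where $q=(\Lambda+2)/(\Lambda-2)$. Using $P_y(n+\frac12)=EP_y(n)+\frac12\Theta_y(n)$, we arrive at
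$$V_n'\ge\eta_N\cos\lambda-\frac N{R_1}\Big(b+\frac{3\lambda}2\Big)-\frac{7\Lambda}4\,q^Ne^{\Lambda Y}\Big(\frac N{R_1}\Big)^{K+1}.\tag{10}$$

*The two cases.* In case (i), take $R_0=12N$ and $\Lambda=4$. Then $R_1=6N$, $b\le0.119/N$ and $\lambda\le0.476$. The right-hand side of (10) is at least
$$0.88-0.14-\tfrac76(3e^8/6^6)^N>0.5.$$

In case (ii), take $R_0=(1-\varepsilon/4)M$ and $\Lambda=100/\varepsilon$. Then $R_1\ge(1-\varepsilon/2)M$, $b\le2/(M\sqrt\varepsilon)$, $\lambda\le\varepsilon^{3/2}/250$ and $\eta_N\ge\sqrt\varepsilon$. The last term of (10) is at most $175\varepsilon^{-1}\exp\big((\frac1{20}+\frac1{10}-\frac12)\varepsilon M\big)$. So the right-hand side is positive for large $M$. ∎

## 4. Critical points of the Bloch quotient

On the segment $z=it$, $0<t<1$, we have $k=-is$ with $s>0$, and $\rho=\sqrt{1+s^2}$. On this segment we use the probability measure $d\mu=d\rho/\rho^2$, and we define
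$$I_\ell=\int\big|\ln|f_\ell|\big|\,d\mu.$$
In this section we assume that, for some $0<\delta<1$,
$$2\tau+\frac{2I_\ell}{\pi(1-N/M)^2}\le(1-\delta)\pi M.\tag{11}$$

An open arc of the upper unit semicircle is called *winding* if:

- it lies in $\rho\le N/M$, and $\rho$ varies along it by at most $1/M$;
- it contains no critical point of $f_\ell$;
- $f_\ell$ takes the same value at its two ends.

The next proof cuts the disc along the curves $|f_\ell|=1$. This device is borrowed from the work of Eremenko and Gabrielov (2002) on rational functions with real critical points. The potential theory used here and in Section 5 can be found in Ransford (1995).

**Proposition 4.1.** *If there are $m$ disjoint winding arcs, then $W_\ell$ has at least $(1+\delta)m$ roots outside $[-1,1]$, counted with multiplicity.*

**Proof.** Together with their complex conjugates, we have $2m$ arcs. Each borders exactly one component of $\{0<|z|<1,\ |f_\ell|\ne1\}$. Let $\Omega$ be a component bordered by $q\ge1$ of them. It suffices to show that $\Omega$ contains $c\ge(1+\delta)q/2$ critical points.

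Let $F$ be whichever of $f_\ell$ and $1/f_\ell$ satisfies $|F|<1$ in $\Omega$. Let $d$ be the number of its zeros in $\Omega$, and $d_0$ the number of distinct zeros.

*Step 1: zeros force critical points.* Near $z=0$ we have $|F'/F|\ge\tau/(2|z|^2)$. So the lift under $F$ of a smooth path that avoids the value $0$ cannot run into $z=0$. Consequently $F:\Omega\to\{|F|<1\}$ is a connected covering away from $0$ and the finitely many critical values.

Its monodromy group is generated by a loop around $0$ and loops around the nonzero critical values. The latter act as products of transpositions, one for each critical point counted with multiplicity. The cycles of the former correspond to the components of $F^{-1}(B)$, where $B$ is a small disc about $0$.

The group is transitive, and a transposition joins at most two orbits. Hence the number of transpositions is at least the number of these components minus one. There are at least $d_0$ components, and the multiple zeros supply $d-d_0$ further critical points. Thus $c\ge d-1$. If $F$ takes arbitrarily small values in $\Omega$ arbitrarily near $z=0$, there is an additional component, and $c\ge d$.

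*Step 2: winding forces zeros.* Write $-\ln|F|=g+h$, where $g$ is the sum of the Green functions of $\Omega$ with poles at the $d$ zeros. Then $h$ is harmonic in $\Omega$, vanishes on $\partial\Omega\setminus\{0\}$, and satisfies $0\le h\le|\ln|f_\ell||$.

The argument of $F$ changes by at least $2\pi$ along each of the $q$ arcs. So the flux of $g+h$ through them is at least $2\pi q$. The flux of $g$ is at most $2\pi d$. It is strictly smaller if $d\ge1$, because $\partial\Omega$ also contains an arc inside the disc.

If $h\equiv0$, this gives $q\le d-1\le c$, and we are done.

Otherwise $h$ is unbounded near $0$ by the maximum principle, so $c\ge d$. Extend $h$ by zero to a subharmonic function in the punctured disc. The variable $\rho$ maps each of the left and right half-discs onto a half-plane. It sends the circular arc to $(-1,1)$ and the imaginary diameter to the rest of the real line.

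Since $|\ln|f_\ell||\le2\tau|\operatorname{Im}\rho|+O(\ln|\rho|)$ at infinity, the Phragmén–Lindelöf principle bounds $h$ by $2\tau|\operatorname{Im}\rho|$ plus the Poisson integral of its boundary values. At a real point $\rho_0$ with $|\rho_0|\le N/M$, the inner normal derivative of $h$ is therefore at most
$$2\tau+\frac1\pi\int_{|\rho|>1}\frac{|\ln|f_\ell||}{(\rho-\rho_0)^2}\,d\rho\le(1-\delta)\pi M,$$
by (11). So the flux of $h$ through each arc is at most $(1-\delta)\pi$. Hence $2\pi q\le2\pi d+(1-\delta)\pi q$, which gives $c\ge d\ge(1+\delta)q/2$. ∎

Consider now the $2n$ intervals $\pm(\eta_j,\eta_{j-1})$, $1\le j\le n$. Call one *empty* if it contains no root of $W_\ell$ and neither endpoint is degenerate.

**Proposition 4.2.** *If $m$ intervals are empty, then $\deg W_\ell\ge2n+\delta m$. Each of the other intervals can be assigned a root in its closure, no root being used more often than its multiplicity.*

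**Proof.** Assign an interior root when there is one, and otherwise a degenerate endpoint. This is possible because a degenerate endpoint shared by two intervals is a double root. We obtain $2n-m$ roots in $[-1,1]$. The empty intervals correspond to winding arcs, so Proposition 4.1 supplies at least $(1+\delta)m$ further roots. ∎

## 5. The Bloch quotient on the imaginary axis

**Proposition 5.1.** *If $1\le n\le N$, $0<\tau<T/2$ and $u_n(\tau)=0$, then (11) holds for $\ell=(0,1)$ and some $\delta>0$.*

By Proposition 3.1 we have $2\tau\le\pi M-2Y$. It remains to estimate $I=I_{(0,1)}$.

### 5.1 Proof in case (i)

We have $p_+p_-=zG(k)$, where $G$ is a real polynomial of degree at most $2n$. At $z=i$ we have $|p_+|=|p_-|$, so (8) gives $|G(0)|=|\omega(0)|$. Thus, again by (8),
$$I\le\int\Big(\ln2\rho+\ln\Big|\frac{\omega(k)}{\omega(0)}\Big|-\ln\Big|\frac{G(k)}{G(0)}\Big|\Big)d\mu.$$
Here $\int\ln\rho\,d\mu=1$ and $|\omega(k)/\omega(0)|\le(\rho/\eta_N)^{2n}$.

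Further, $|G(k)/G(0)|^2\ge\prod_\kappa\big|1-s^2/|\kappa|^2\big|$, where $\kappa$ runs over the roots of $G$. Since $d\mu\le0.385\,ds/s$, each factor satisfies
$$\int\ln\big|1-s^2/|\kappa|^2\big|\,d\mu\ge0.385\int_0^{\sqrt2}\ln|1-x^2|\,\frac{dx}x=-0.385\,\frac{\pi^2}8>-0.475.$$
Therefore $I\le1+\ln2+2.006n+0.475n\le4.2N$. The left-hand side of (11) is then at most $\pi M-4N+3.2N$, which is less than $\pi M$. ∎

### 5.2 Proof in case (ii)

Here (11) holds with $\delta=\varepsilon^2/4000$ for every $\ell$ such that
$$I_\ell\le\varepsilon^4M/1000=M^{3/7}/1000.\tag{12}$$
We first verify (12) for auxiliary directions $\ell$, and then transfer the information to $(0,1)$.

*Step 1: most directions are good.* For a unit vector $e\in\mathbb C^2$, Jensen's formula shows that the mean of $\ln|\ell e|$ over all directions $\ell$ is $\ln\max_\pm\frac12|e_1\pm ie_2|\ge-\ln2$. By (8), the mean of $I_\ell$ is at most $\ln4$. So each of the three angular sectors $[j\pi/3,\,j\pi/3+\pi/6]$, $j=0,1,2$, contains a direction with $I_\ell<9$. These three directions satisfy (12).

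*Step 2: an upper bound.* Put $a_\ell=W_\ell/((k^2-1)\omega)$, so that
$$p_-\partial_kp_+-p_+\partial_kp_-=a_\ell\det(\psi_+,\psi_-).\tag{13}$$
For imaginary $z$ with $|z|\le1$, the product rule gives $|\partial_k\psi_\pm|\le(\sum_j\eta_j^{-1}+\tau+1)|\psi_+|$. By (8) and (13), $|a_\ell|\le M^2$ on the imaginary $k$-axis.

Let $\Sigma=\{k\in\mathbb R:\sqrt\varepsilon\le|k|\le1\}$, which contains all the points $\pm\eta_j$. Put $r=\sqrt\varepsilon/10$ and $\mathcal D=\{k:\operatorname{dist}(k,\Sigma)>r\}$.

For each of our three directions, Proposition 4.2 gives $m\le2/\delta$, since $\deg W_\ell\le2n+2$. Form the product $\Pi=\prod(k-\kappa)/(k-e)$ over the nonempty intervals, where $\kappa$ is the assigned root and $e$ is the endpoint nearer to $0$. Since $\sum|\kappa-e|\le2$, we have $|\ln|\Pi||\le2/r$ in $\mathcal D$.

The rational function $a_\ell/\Pi$ is bounded at infinity and has at most $m+2$ poles, all in $\Sigma$. In each of the right and left half-planes, cancel its poles $e$ by the factors $(k-e)/(k+e)$ and apply the maximum principle. This gives
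$$|a_\ell|\le M^2e^{4/r}(1+2/r)^{m+2}\le\exp(C\varepsilon^{-2}\ln M)\qquad\text{in }\mathcal D.$$
Now $a_\ell$ is a quadratic form in $\ell$, and the three directions are uniformly separated. So the final bound holds for $\ell=(0,1)$ as well.

By (9), the function $H=W/\omega$ is analytic at infinity. Using the maximum principle for $|k|\ge3$, we conclude that
$$|H|\le B:=\exp(C\varepsilon^{-2}\ln M)\qquad\text{in }\mathcal D\cup\{\infty\}.$$

*Step 3: a lower bound at one point.* By (8) and (13), on the imaginary axis
$$\frac{|\partial_kf|}{1+|f|^2}=\frac{|H|}{1+s^2}.$$
At $s=0$ we have $|f|=1$. As $s\to\infty$ we have $|f|\to\infty$, because $D=k^nI+O(k^{n-1})$ and $z=O(1/k)$. So $\arctan|f|$ changes by $\pi/4$, and $\int_0^\infty|H|(1+s^2)^{-1}ds\ge\pi/4$. Hence $|H|\ge1/3$ at some point of the half-axis $k=-is$.

*Step 4: a lower bound in the mean.* The function $U=\ln(B/|H|)$ is nonnegative and superharmonic in $\mathcal D\cup\{\infty\}$. We use the following form of Harnack's inequality. In a disc or half-plane, the mean of such a function over a geodesic segment of hyperbolic length between $\frac12$ and $2$ is at most $Ce^{d}U(k_0)$, where $d$ is the hyperbolic distance from $k_0$ to the segment. By the Riesz decomposition it suffices to check this for positive harmonic functions and for the Green function $\ln\coth(\operatorname{dist}/2)$, and for these it is immediate.

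We apply it on three overlapping parts of the half-axis:

- to $0\le s\le4r$, in the disc $|k|<9r$;
- to dyadic segments $[t,2t]$ with $2r\le t\le8$, in the half-plane $\operatorname{Im}k<-r$;
- to $s\ge4$, in the disc $|k|>2$ about infinity.

Step 3 and the overlaps give a point $s_0\in[2r,8]$ at which $U\le C\ln B$. The mean of $U$ over $[t,2t]$ is then at most $C\max(t/s_0,s_0/t)\ln B$. The means over the two end segments obey the same bound with $t=2r$ and $t=4$, respectively. Summing, and using $d\mu\le ds/(1+s^2)$, we obtain
$$\int\ln\frac1{|H|}\,d\mu\le\int U\,d\mu\le\frac Cr\ln B\le C\varepsilon^{-5/2}\ln M.\tag{14}$$

*Step 5: conclusion.* Since $f'/f=-2W/(p_+p_-)$, where the prime denotes $\partial_z$, (8) gives
$$\big|\ln|f|\big|\le\ln|f'/f|+\ln(1/|H|).$$
The function $f'/f$ is the sum of $\tau(1+z^{-2})$ and at most $4n+2$ terms $\pm1/(z-z_l)$. On $z=it$ we have $d\mu\le2\,dt$, so $\int|f'/f|^{1/4}d\mu\le CM$. Jensen's inequality yields $\int\ln|f'/f|\,d\mu\le C\ln M$.

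Together with (14), this gives $I\le CM^{5/14}\ln M$. Since $5/14<3/7$, (12) holds for large $M$. ∎

## 6. Phase singularity and wavefront dislocation

### 6.1 Signs at a zero

**Proposition 6.1.** *Let $1\le n\le N$, $0<\tau<T/2$ and $u_n(\tau)=0$. Then $u_{n-1}u_n'<0$ at $\tau$. If $n<N$, then also $u_{n+1}u_n'>0$ there.*

**Proof.** By (9), $\deg W\le2n$. Propositions 5.1 and 4.2 then show that no interval is empty and that $\deg W=2n$. In particular $u_n'\ne0$, and the assigned roots are all the roots.

Neither of $\pm\eta_n$ is a root. Otherwise it would be an assigned endpoint, hence a double root, while it belongs to only one interval. So $W$ has $n$ roots in $(\eta_n,1]$, $n$ roots in $[-1,-\eta_n)$, and no others. By (9), $W(\pm\eta_n)$ has the sign of $(-1)^nu_n'$.

Let $Q=(k^2-1)\omega$. Substituting (7) into the definition of $W$ gives
$$W(\eta_n)=\tfrac12Q'(\eta_n)\varphi_2(\eta_n)\varphi_1(-\eta_n),\qquad W(-\eta_n)=\tfrac12Q'(\eta_n)\varphi_1(\eta_n)\varphi_2(-\eta_n).$$
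Since $Q'(\eta_n)$ has sign $(-1)^n$, both $\varphi_2(\eta_n)\varphi_1(-\eta_n)$ and $\varphi_1(\eta_n)\varphi_2(-\eta_n)$ have the sign of $u_n'$.

It follows that $\varphi_1(\eta_n)\varphi_1(-\eta_n)$ and $\varphi_2(\eta_n)\varphi_2(-\eta_n)$ have a positive product. Their sum is $-\det(\varphi,\chi)=2$, so both are positive. Hence $\varphi_1\varphi_2$ has the sign of $u_n'$ at both $k=\eta_n$ and $k=-\eta_n$.

By (5), $\theta_n'=2u_n-2\eta_n\cos\theta_n$. So by (4), $\theta_n$ is the angle of $\varphi(-\eta_n)$. Thus $u_{n-1}=-2\eta_n\cos\theta_n$ has the sign opposite to $u_n'$.

Now let $n<N$, and suppose that $\varphi_1\varphi_2$ vanishes at some $k\in[\eta_{n+1},\eta_n)$. By (7), $f=1$ at $k$ if $\varphi_2(k)=0$, and $f=-1$ at $-k$ if $\varphi_1(k)=0$. In either case, the arc joining this point to the neighbouring node $\pm\eta_n$ is winding. Proposition 4.1 then gives a root of $W$ outside $[-1,1]$, a contradiction.

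So $\varphi_1\varphi_2$ has the sign of $u_n'$ at $k=\eta_{n+1}$ too. Hence so does $u_{n+1}=2\eta_{n+1}\cos\theta_{n+1}$. ∎

### 6.2 The number of phase singularities

Count the sign changes in the sequence $u_0(\tau),\dots,u_N(\tau)$. There are none at $\tau=0$. There are $N$ at $\tau=T/2$, by Proposition 3.1.

By Proposition 6.1, the two neighbours of a vanishing term $u_n$ with $0<n<N$ have opposite signs, so such a zero does not change the count. At a zero of $u_N$ we have $u_{N-1}u_N'<0$, so the count increases by one. Hence $u_N$ has exactly $N$ zeros in $(0,T/2)$, all simple. By evenness it has $2N$ zeros per period.

The same argument gives $N-1$ zeros of $u_{N-1}$ in $(0,T/2)$. Since $u_{N-1}$ has opposite signs at consecutive zeros of $u_N$, the two sets strictly interlace.

### 6.3 The strength of the dislocations

We first show that every zero of $u_N(\tau,\xi)$ is isolated. Otherwise the nonisolated zeros form a real-analytic curve on the cylinder $(\mathbb R/T\mathbb Z)\times\mathbb R$. This curve is compact, because $|u_N|\to1$ as $\xi\to\pm\infty$.

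Take a point of the curve at which $\xi=\xi_0$ is maximal. At least two half-branches end there. None of them lies in the line $\xi=\xi_0$, because $u_N(\cdot,\xi_0)$ is analytic and not identically zero. So two of them are graphs $\tau_1(\xi)<\tau_2(\xi)$ for $\xi<\xi_0$, with a common limit.

The conservation law $\partial_\xi|u|^2=-\partial_\tau\operatorname{Im}(\bar uu_\tau)$ shows that $\int_{\tau_1}^{\tau_2}|u_N|^2d\tau$ is constant. It tends to zero as $\xi\uparrow\xi_0$, so $u_N$ vanishes on an open set, which is impossible.

Near a simple zero on $\xi=0$, the set $\operatorname{Re}u_N=0$ is the graph of an even analytic function $\tau(\xi)$. Along this graph $\operatorname{Im}u_N$ is odd in $\xi$ and not identically zero, so it changes sign. The winding number is therefore $\pm1$. The reflection $\tau\mapsto-\tau$ preserves $u_N$ and reverses orientation, so mirror zeros have opposite strengths. This completes the proof of the Theorem. ∎

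### 6.4 The end of the frequency range

**Proposition 6.2.** *For every $N\ge1$ there is $M_N>N$ such that, for $N<M<M_N$, the extreme signal does not have exactly $2N$ simple zeros per period.*

**Proof.** Let $S_n=(-1)^nu_n(T/2,0)$. By (5) and (6), $S_0=1$ and $S_n=2\eta_n-S_{n-1}$. Since $\eta_j$ is strictly concave in $j$, induction gives $\eta_{n+1}<S_n\le\eta_n$ whenever $n+1\le M$. In particular $S_{N-1}>0$ at $M=N$, where $\eta_N=0$.

By continuity $S_N<0$ for $M$ slightly larger than $N$. The number of sign changes of $u_N$ on $(0,T/2)$ then has the parity of $N-1$. ∎

The equation $S_N=0$ reads
$$1+2\sum_{j=1}^N(-1)^j\sqrt{1-\tfrac12j^2\tilde\nu^2}=0.$$
For $N=1$ and $N=2$ it reproduces the two thresholds of Karjanto (2006) quoted in Section 1.1.

## 7. Conclusion and remark

At its extreme position SFB$_N$ has exactly $N$ pairs of wavefront dislocations per period, and the singular points of consecutive orders interlace. This holds for every $N$ when $N\tilde\nu\le1/10$. For large $N$ it holds on the whole interval $0<\tilde\nu<\sqrt2/N$, apart from a fraction of order $N^{-1/7}$ at the upper end. Proposition 6.2 shows that some part of that end must be excluded.

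The constant $M_0$ is effective but has not been evaluated, and the exponent $6/7$ is not claimed to be optimal. The exact count outside the ranges (i) and (ii) remains open for $N\ge3$. We have also not determined whether SFB$_N$ can vanish away from its extreme position.

## References

- N. N. Akhmediev and A. Ankiewicz. *Solitons: Nonlinear Pulses and Beams*. Chapman & Hall, 1997.
- N. N. Akhmediev, V. M. Eleonskii and N. E. Kulagin. Generation of periodic trains of picosecond pulses in an optical fiber: exact solutions. *Sov. Phys. JETP* **62**: 894–899, 1985.
- A. Ankiewicz, P. A. Clarkson and N. Akhmediev. Rogue waves, rational solutions, the patterns of their zeros and integral relations. *J. Phys. A* **43**: 122002, 2010.
- D. Bilman, L. Ling and P. D. Miller. Extreme superposition: rogue waves of infinite order and the Painlevé-III hierarchy. *Duke Math. J.* **169**: 671–760, 2020.
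- S. A. Chin, O. A. Ashour, S. N. Nikolić and M. R. Belić. Maximal intensity higher-order Akhmediev breathers of the nonlinear Schrödinger equation and their systematic generation. *Phys. Lett. A* **380**: 3625–3629, 2016.
- A. Eremenko and A. Gabrielov. Rational functions with real critical points and the B. and M. Shapiro conjecture in real enumerative geometry. *Ann. of Math.* **155**: 105–129, 2002.
- N. Karjanto. *Mathematical Aspects of Extreme Water Waves*. PhD thesis, University of Twente, 2006. arXiv:2006.00766.
- N. Karjanto and E. van Groesen. Note on wavefront dislocation in surface water waves. *Phys. Lett. A* **371**: 173–179, 2007.
- D. J. Kedziora, A. Ankiewicz and N. Akhmediev. The phase patterns of higher-order rogue waves. *J. Opt.* **15**: 064011, 2013.
- V. B. Matveev and M. A. Salle. *Darboux Transformations and Solitons*. Springer, 1991.
- L. Nirenberg. An abstract form of the nonlinear Cauchy–Kowalewski theorem. *J. Differential Geom.* **6**: 561–576, 1972.
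- J. F. Nye and M. V. Berry. Dislocations in wave trains. *Proc. R. Soc. Lond. A* **336**: 165–190, 1974.
- T. Ransford. *Potential Theory in the Complex Plane*. Cambridge University Press, 1995.
- G. Xu, K. Hammani, A. Chabchoub, J. M. Dudley, B. Kibler and C. Finot. Phase evolution of Peregrine-like breathers in optics and hydrodynamics. *Phys. Rev. E* **99**: 012207, 2019.
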